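\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{sbthm}[subsubsection]{Theorem}
\newtheorem{sbprop}[subsubsection]{Proposition}
\newtheorem{sblem}[subsubsection]{Lemma}
\theoremstyle{definition}
\newtheorem{sbrem}[subsubsection]{Remark}
\newtheorem{sbpara}[subsubsection]{}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\fm}{\mathfrak m}
\newcommand{\cO}{\mathcal O}
\DeclareMathOperator{\Sw}{Sw}
\DeclareMathOperator{\Rsw}{Rsw}
\DeclareMathOperator{\rsw}{rsw}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\dlog}{dlog}

\begin{document}

\title{Refined Swan conductors mod $p$ via Artin--Schreier symbols}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

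\section{Introduction}

Let $K$ be a field complete for a normalized discrete valuation $v$, with residue field $F$ of characteristic $p>0$, and put $e=v(p)\leq\infty$. Kato \cite{K2} filtered $H^1(K)=H^1(K,\Q_p/\Z_p)$ by the Swan conductor and constructed, for $n\geq1$, an injection
\begin{equation}
\rsw_n: F_nH^1(K)/F_{n-1}H^1(K)\to \fm_K^{-n}/\fm_K^{-n+1}\otimes\Omega^1_{O_K}(\log).
\end{equation}
Kato, Leal and Saito \cite{KLS} proved that, with $m=\max(n-e,[n/p])$, it lifts to an injection
\begin{equation}\label{eqRsw}
\Rsw: F_nH^1(K)/F_mH^1(K)\to \fm_K^{-n}/\fm_K^{-m}\otimes\Omega^1_{O_K}(\log),
\end{equation}
characterized by functoriality in $K$ and by a reciprocity formula over higher local fields. We give a short local proof of this theorem (\ref{main}). It rests on the identity
\begin{equation}\label{eqintro}
\{\chi,E(z)\}=\delta(z\Rsw(\chi))
\end{equation}
in the Brauer groups of the extensions of $K$. Here $E$ is the truncated exponential, and $\delta(a\dlog y)$ is the cyclic algebra defined by $y$ and the equation $t^p-t=a$. This makes sense in characteristic $0$ as well, provided $v(a)>-e$.

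We take (\ref{eqintro}) as the definition of $\Rsw(\chi)$, so functoriality is automatic. To find a solution, we take for $z$ a variable $x$ of non-integral valuation. The leading term of the difference of the two sides is then forced to have the form $d(x\alpha)$, and can be removed. This solves (\ref{eqintro}) up to a tame class, and the substitution $x\mapsto x+z$ cancels that class. The input from ramification theory is Kato's theory modulo $\fm_K$, in cohomological degrees at most $3$; it is stated in \ref{Kato}.

In characteristic $p$, the map (\ref{eqRsw}) goes back to Matsuda \cite{Ma} and Borger \cite{Bo}. Krishna and Majumder \cite{KM} extended it to all cohomological degrees for $F$-finite schemes of characteristic $p$. In mixed characteristic, \cite{KLS} constructs it by higher local and global class field theory and Grothendieck duality, and proves functoriality by computing with norms and residues. Another route for $[F:F^p]<\infty$, through a duality theorem, is announced in \cite[3.1.5]{KLS}; cf.\ \cite{KSu}. We need none of these theories, except for the definition of the local reciprocity map, which occurs in the statement. Our construction applies without change in all cohomological degrees.

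Several ingredients are borrowed. Artin--Schreier equations in characteristic $0$ are due to MacKenzie and Whaples \cite{MW}. The use of $E$ is from \cite{KLS}, after Kurihara \cite{Ku}, and the proof of \ref{delta} follows the pattern of \cite[2.2.4]{KLS}. The principle that additivity and the Steinberg relation force linearity is Kato's \cite[Lemma 5.7]{K2}. He applies it to cohomology classes of the residue field, as does Ooe \cite[Lemma 1.13]{Oo} in his work on the characteristic form. We apply it to leading terms, at every depth.

Section 2 contains preparations and Section 3 the proof. In Section 4, we deduce from (\ref{eqintro}) the gluing theorem \cite[4.2.2]{KLS} on regular schemes, again without class field theory.

\section{Preliminaries}

An \emph{extension} $L/K$ is an extension of complete discrete valuation fields, not necessarily algebraic. We extend $v$ to $L$ \emph{without renormalizing it}; the results below apply to $L$ after rescaling. For real $a$, put $K_{\geq a}=\{z\in K\mid v(z)\geq a\}$, and define $K_{>a}$ similarly. We write $\pi$ for a prime element.

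\subsection{Differential forms and leading terms}

\begin{sbpara}\label{forms}
The module $\Omega^1_{O_K}(\log)$ is the quotient of $O_K\otimes_\Z K^\times$, with $a\otimes y$ written $a\dlog y$, by the relations which make $a\mapsto da=a\dlog a$ additive (with $d0=0$). In particular $\dlog(-1)=0$. Its exterior powers are denoted by $\Omega^q_{O_K}(\log)$. For a fractional ideal $I$, the differential of $I\otimes\Omega^\bullet_{O_K}(\log)$ sends $z\dlog y_1\wedge\dots\wedge\dlog y_q$ to $z\dlog z\wedge\dlog y_1\wedge\dots\wedge\dlog y_q$.
\end{sbpara}

\begin{sblem}\label{free}
Choose a coefficient field $F\subset O_K/p$. For an integer $1\leq a\leq e$, the $O_K/\fm_K^a$-module $\Omega^1_{O_K}(\log)/\fm_K^a$ is free on $\dlog\pi$ and the $\dlog b$, where $b$ runs through a $p$-basis of $F$.
\end{sblem}

\begin{proof}
A linear map from $\Omega^1_{O_K}(\log)$ to an $O_K/\fm_K^a$-module amounts to a derivation $\partial$ and an element $\ell$ with $\partial\pi=\pi\ell$. Such a $\partial$ factors through $O_K/\fm_K^a=F[\pi]/(\pi^a)$. Hence $\ell$ and $\partial|_F$ determine the map and can be prescribed freely.
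\end{proof}

\begin{sbpara}
Put $\gr K=\bigoplus_aK_{\geq a}/K_{>a}=F[\pi^{\pm1}]$. By \ref{free},
\[
\bigoplus_aK_{\geq a}/K_{>a}\otimes\Omega^q_{O_K}(\log)=\Omega^q_{\gr K},
\]
compatibly with $d$ and with extensions. We say that forms in the summand of index $a$ have \emph{weight} $a$.

Let $pI\subset J\subset I$. By \ref{free}, a form $\gamma\in I/J\otimes\Omega^q_{O_K}(\log)$ has coordinates in $I/J$. Let $v(\gamma)$ be their least valuation, with $v(0)=\infty$. If $v(\gamma)\geq a$ and $J\subset K_{>a}$, then $\gamma$ has a class $\gamma_a\in\Omega^q_{\gr K}$ of weight $a$. It is non-zero exactly when $a=v(\gamma)$, and is then called the \emph{leading term} of $\gamma$.
\end{sbpara}

\subsection{Artin--Schreier symbols}

\begin{sbpara}
For $q\geq1$, put $H^q(K)=H^q(K,\Q_p/\Z_p(q-1))$, defined in characteristic $p$ by logarithmic de Rham--Witt sheaves \cite[\S1]{K2}, and put $H^0(K)=0$. Thus $H^2(K)$ is the $p$-primary part of $\Br(K)$. The product of a class $\chi$ with a Milnor symbol is written $\{\chi,y_1,\dots,y_r\}$. We omit restriction maps from the notation, and embed $\F_p$ in $\Q_p/\Z_p$ by $1\mapsto1/p$.
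\end{sbpara}

\begin{sbpara}\label{theta}
Let $\bar K$ be a separable closure. On $\bar K_{>-e/p}$, the map $t\mapsto t^p-t$ is additive modulo $\bar K_{>0}$. It gives an exact sequence of Galois modules
\[
0\to\F_p\to\bar K_{>-e/p}/\bar K_{>0}\to\bar K_{>-e}/\bar K_{>0}\to0,
\]
hence a homomorphism $\theta:K_{>-e}/K_{>0}\to H^1(K,\F_p)$, compatible with extensions. If $t^p-t=z$, then $\theta(z)(g)$ is the residue class of $gt-t$. Clearly $\theta(z^p)=\theta(z)$ if $v(z)>-e/p$. For $z\in O_K$, $\theta(z)$ is the unramified lift of the Artin--Schreier character of $\bar z$.

We claim that
\begin{equation}\label{eqnorm}
\{\theta(z),z\}=0\qquad(0\neq z\in K_{>-e}).
\end{equation}
The polynomial $(t+S)^p-(t+S)-z$ in $S$ has integral coefficients and reduces to $S^p-S$. By Hensel's lemma, $X^p-X-z$ has exactly one root congruent to $t+i$ for each $i\in\F_p$. So $K(t)$ is the field cut out by $\theta(z)$. If $\theta(z)\neq0$, the norm of $-t$ is $-z$. In any case, therefore, $\{\theta(z),-z\}=0$. Replacing $z$ by $-z$ gives (\ref{eqnorm}).
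\end{sbpara}

\begin{sbprop}\label{delta}
Put $P^q_K=K_{>-e}/K_{>0}\otimes\Omega^q_{O_K}(\log)$. There is a homomorphism
\[
\delta:P^q_K\to H^{q+1}(K),\qquad z\dlog y_1\wedge\dots\wedge\dlog y_q\mapsto\{\theta(z),y_1,\dots,y_q\}.
\]
It is compatible with extensions and kills $dP^{q-1}_K$.
\end{sbprop}

\begin{proof}
For non-zero $z\in K_{>-e}$ and $a\in O_K$, (\ref{eqnorm}) gives $\{\theta(za),a\}=-\{\theta(za),z\}$, which is additive in $a$. So the relations of \ref{forms} are respected. Since $\dlog(-1)=0$, it follows that $\{\theta(z),y,y\}=\{\theta(z),-1,y\}=0$. Hence $\delta$ is defined on exterior powers. It kills exact forms by (\ref{eqnorm}).
\end{proof}

Applying $\delta$ to $d(z\gamma)$, where $\gamma$ is a $q$-form such that $z\gamma$ is defined in $P^q_K$, we get
\begin{equation}\label{eqparts}
\{\delta(z\gamma),z\}=\delta(z\gamma\wedge\dlog z)=(-1)^{q+1}\delta(z\,d\gamma).
\end{equation}

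\subsection{Refined Swan conductors mod $\fm_K$ (review)}

Let $\lambda:H^q(F)\to H^q(K)$ be the canonical lifting. It sends $\{\psi,\bar y_1,\dots,\bar y_{q-1}\}$ to $\{\tilde\psi,y_1,\dots,y_{q-1}\}$, where $y_i\in O_K^\times$ and $\tilde\psi$ is the unramified lift of the character $\psi$.

\begin{sbthm}[Kato]\label{Kato}
Let $q\geq1$ and $\chi\in H^q(K)$.

1. There is a least $j\geq0$ in $v(K^\times)$ such that $\{\chi,1+z\}=0$ in $H^{q+1}(L)$ for all extensions $L/K$ and all $z\in L_{>j}$. It is the Swan conductor $\Sw(\chi)$, and $F_jH^q(K)=\{\chi\mid\Sw(\chi)\leq j\}$.

2. Let $0<j\in v(K^\times)$ and $\Sw(\chi)\leq j$. There is a unique $\rsw_j(\chi)\in\Omega^q_{\gr K}$ of weight $-j$ such that $\{\chi,1+z\}=\delta(z\rsw_j(\chi))$ for all $L/K$ and all $z\in L_{\geq j}$. It vanishes if and only if $\Sw(\chi)<j$.

3. The map $(a,b)\mapsto\lambda(a)+\{\lambda(b),\pi\}$ is an isomorphism from $H^q(F)\oplus H^{q-1}(F)$ onto $F_0H^q(K)$.
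\end{sbthm}

See \cite[\S\S1--2, 5.1, 5.2, 6.1, 6.3]{K2}, or the account in \cite[\S2]{BN}. Part 2 involves $\delta$ only on forms of valuation $\geq0$, where it is Kato's $\lambda_\pi$. Kato states it for the universal element $z=\pi^jT$, and our formulation follows by specializing $T$. By uniqueness, $\rsw_j$ is additive and compatible with extensions.

\begin{sblem}\label{rules}
Let $0<j\in v(K^\times)$ and $\chi\in F_jH^q(K)$.

1. If $j<e$, $\gamma\in P^q_K$ and $v(\gamma)\geq-j$, then $\Sw\delta(\gamma)\leq j$ and $\rsw_j\delta(\gamma)=(-1)^{q+1}d(\gamma_{-j})$.

2. For $y\in K^\times$, we have $\Sw\{\chi,y\}\leq j$ and $\rsw_j\{\chi,y\}=-\rsw_j(\chi)\wedge\dlog y$.

3. The form $\rsw_j(\chi)$ is closed.

4. If $a\in K$ and $0<v(a)\leq j$, then $\Sw\{\chi,1-a\}\leq j-v(a)$.
\end{sblem}

\begin{proof}
Let $0\neq z\in L_{\geq j}$. We have $\{\delta(\gamma),1+z\}=\delta(z\gamma\wedge\dlog z)$, so 1 follows from (\ref{eqparts}). Part 2 follows from $\{\chi,y,1+z\}=-\{\chi,1+z,y\}$.

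By (\ref{eqparts}), $0=\{\chi,1+z,-z\}=\pm\delta(z\,d\rsw_j(\chi))$. So 3 follows from the uniqueness in \ref{Kato}, applied to $0\in H^{q+1}(K)$.

For 4, let $b\in L^\times$ with $v(b)>j-v(a)$. The Steinberg relations for $a(1-b)$ and for $a$ give
\[
\{1-a,1-b\}=-\{1+ab/(1-a),\,a(1-b)\}
\]
(cf.\ \cite[4.1]{BK}). The product of $\chi$ with the right side vanishes, since $v(ab)>j$.
\end{proof}

\subsection{Gauss extensions}

\begin{sbpara}
For $\mu\in\Q$, let $K_\mu$ be the completion of $K(x)$ for the discrete valuation $v(\sum a_ix^i)=\min(v(a_i)+i\mu)$. The ring $\gr K_\mu$ is obtained from $(\gr K)[x]$, where $x$ has weight $\mu$, by inverting the non-zero homogeneous elements. Hence a form on $\gr K_\mu$ is uniquely written as
\[
dx\wedge\alpha(x)+\beta(x),\qquad\alpha(x),\beta(x)\in\gr K_\mu\otimes_{\gr K}\Omega^\bullet_{\gr K}.
\]
\end{sbpara}

\begin{sblem}\label{gauss}
1. Let $\gamma\in K_{>-e-\mu}/K_{>-\mu}\otimes\Omega^q_{O_K}(\log)$ and assume $v(\gamma)<-\mu$. Then $\delta(x\gamma)\in H^{q+1}(K_\mu)$ has Swan conductor $-\mu-v(\gamma)$. In particular it is non-zero.

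2. Assume $\mu\in v(K^\times)$. Then $H^q(K)\to H^q(K_\mu)$ is injective. For $z\in K_{>\mu}$, the $K$-automorphism $x\mapsto x+z$ of $K_\mu$ acts trivially on $F_0H^q(K_\mu)$.
\end{sblem}

\begin{proof}
If $\alpha$ is the leading term of $\gamma$, then $d(x\alpha)=dx\wedge\alpha+x\,d\alpha\neq0$. So 1 follows from 1 of \ref{rules}.

In 2, $K_\mu$ has prime element $\pi$ and residue field $F(T)$. The automorphism fixes $\pi$ and acts trivially on $F(T)$, so the last assertion follows from 3 of \ref{Kato}. A class of positive conductor survives in $K_\mu$, since $\Omega^q_{\gr K}\to\Omega^q_{\gr K_\mu}$ is injective. For classes of conductor $0$, we need the injectivity of $H^*(F)\to H^*(F(T))$. It holds because the composite to $H^*(F((T)))$ is the injection $\lambda$.
\end{proof}

\section{Refined Swan conductors mod $p$}

\subsection{The statements}

\begin{sbpara}
Fix integers $n,q\geq1$. Put $E(T)=\sum_{i=0}^{p-1}T^i/i!$ and
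\[
h=\max(n-e,\,n/p),\qquad m=[h],\qquad W^q_K=K_{\geq-n}/K_{\geq-h}\otimes\Omega^q_{O_K}(\log).
\]
Then $m<n$, and $W^1_K$ is the target of (\ref{eqRsw}). For $\omega\in W^q_K$ and $z\in L_{>h}$, the product $z\omega$ is well defined in $P^q_L$.
\end{sbpara}

\begin{sbthm}\label{formula}
For $\chi\in F_nH^q(K)$, there is a unique $\Rsw(\chi)\in W^q_K$ such that
\begin{equation}\label{eqmain}
\{\chi,E(z)\}=\delta(z\Rsw(\chi))\quad\text{in }H^{q+1}(L)
\end{equation}
for all extensions $L/K$ and all $z\in L_{>h}$.
\end{sbthm}

For $q=1$, the following consequence is the theorem of \cite[\S3]{KLS}.

\begin{sbthm}\label{main}
1. The map $\Rsw:F_nH^q(K)\to W^q_K$ is a homomorphism with kernel $F_mH^q(K)$, and its values are closed forms. If $i=\Sw(\chi)>m$, then $\Rsw(\chi)$ has valuation $-i$ and leading term $\rsw_i(\chi)$. In particular, $\Rsw$ lifts $\rsw_n$.

2. It has the following properties.

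(i) Let $K'/K$ be an extension. Then $\Rsw(\chi_{K'})$ is the image of $\Rsw(\chi)$, where, for the normalized valuation of $K'$, one replaces $n$ by $e(K'/K)n$.

(ii) Let $q=1$ and let $F$ be an $r$-dimensional local field. Regard $\chi$ as a character of $K^M_{r+1}(K)$ by the reciprocity map. Then for $z\in\fm_K^{m+1}$ and $y_i\in K^\times$,
\[
\chi(\{E(z),y_1,\dots,y_r\})=\Res_K(z\Rsw(\chi)\wedge\dlog y_1\wedge\dots\wedge\dlog y_r),
\]
where $\Res_K$ is the residue map recalled in \ref{res}.

3. For $q=1$, the properties (i) and (ii) characterize the family of maps $\Rsw$.
\end{sbthm}

\subsection{Construction}

Fix $\chi\in F_nH^q(K)$. For $\omega\in W^q_K$ and $z\in L_{>h}$, put
\[
R_\omega(z)=\{\chi,E(z)\}-\delta(z\omega)\in H^{q+1}(L).
\]

\begin{sblem}\label{two}
$R_\omega(z)$ is additive in $z$, and $\{R_\omega(z),z\}=(-1)^q\delta(z\,d\omega)$ for $z\neq0$.
\end{sblem}

\begin{proof}
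In power series over $\Z_{(p)}$, we have
\[
E(S+T)\equiv E(S)E(T)\bmod(S,T)^p,\qquad E(T)\equiv\prod_{0<i<p}(1-T^i)^{c_i}\bmod T^p,
\]
where the $c_i\in\Z_{(p)}$ are determined successively. On substituting elements of $L_{>h}$, these become equalities up to factors in $1+L_{>n}$, whose products with $\chi$ vanish. The first congruence gives additivity. The second gives $\{\chi,E(z),z\}=0$, because $i\{1-z^i,z\}=0$. Now use (\ref{eqparts}).
\end{proof}

\begin{sbprop}\label{key}
Let $\mu$ be rational, $h<\mu<m+1$. There is $\omega\in W^q_K$ such that $R_\omega(x)\in H^{q+1}(K_\mu)$ has Swan conductor $0$.
\end{sbprop}

\begin{proof}
Choose $\omega$ so that $j=\Sw R_\omega(x)$ is minimal. By 1 and 4 of \ref{rules}, $j\leq n-\mu<e$. Suppose $j>0$, and write
\[
\eta=\rsw_jR_\omega(x)=dx\wedge\alpha(x)+\beta(x)\neq0.
\]

First we use additivity. Complete $K(x,y)$ for the Gauss valuation with $v(x)=v(y)=\mu$. The field $K_\mu$ embeds in this completion by sending $x$ to $x$, to $y$, or to $x+y$, and \ref{two} gives $\eta(x+y)=\eta(x)+\eta(y)$. The coefficients of $dx$ and $dy$ show that $\alpha(x)=\alpha(x+y)=\alpha(y)$. So the coordinates of $\alpha$ are homogeneous rational functions of $\pi$ and $x$ which do not depend on $x$. Thus $\alpha\in\Omega^q_{\gr K}$.

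Next we use the second identity of \ref{two}. Its left side has conductor $\leq j$, so $v(d\omega)\geq-j-\mu$ by 1 of \ref{gauss}. Put $\gamma=(d\omega)_{-j-\mu}\in\Omega^{q+1}_{\gr K}$. Taking $\rsw_j$ of both sides by 1 and 2 of \ref{rules}, we obtain
\[
-\beta(x)\wedge\dlog x=dx\wedge\gamma+x\,d\gamma.
\]
Hence $\beta(x)=(-1)^qx\gamma$.

Finally, $d\eta=0$ by 3 of \ref{rules}. The coefficient of $dx$ in this equation gives $(-1)^q\gamma=d\alpha$. Therefore
\[
\eta=d(x\alpha).
\]
The weight $-j-\mu$ of $\alpha$ lies in $[-n,-h)$, so $(-1)^{q+1}\alpha$ is the leading term of some $\omega'\in W^q_K$. By 1 of \ref{rules}, $\rsw_j\delta(x\omega')=\eta$. Then $R_{\omega+\omega'}(x)$ has conductor $<j$, a contradiction.
\end{proof}

\begin{sbpara}\label{pfformula}
We prove \ref{formula}. A non-zero element of $W^q_K$ has valuation $\leq-m-1$. So by 1 of \ref{gauss}, for any rational $\mu\in(h,m+1)$, at most one $\omega$ satisfies $R_\omega(x)=0$ over $K_\mu$. This proves uniqueness.

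Now take $\mu\in\Z_{(p)}\cap(h,m+1)$, and let $\omega=\omega_\mu$ be as in \ref{key}. We claim that $R_\omega(z)=0$ for all $L/K$ and $z\in L_{>\mu}$. Restriction to an extension of degree prime to $p$ is injective. So, after adjoining a root of a prime element of $L$, we may assume $\mu\in v(L^\times)$. The class $R_\omega(x)$ lies in $F_0H^{q+1}(L_\mu)$, and by 2 of \ref{gauss} it is fixed by $x\mapsto x+z$. Hence
\[
R_\omega(z)=R_\omega(x+z)-R_\omega(x)=0
\]
over $L_\mu$, and then over $L$, again by 2 of \ref{gauss}.

By the claim, two such forms $\omega_\mu$ and $\omega_{\mu'}$ both satisfy $R_\omega(x)=0$ over $K_{\mu''}$ if $\max(\mu,\mu')<\mu''<m+1$. So they are equal. Letting $\mu$ tend to $h$, we obtain (\ref{eqmain}). \qed
\end{sbpara}

\begin{sbpara}
We prove 1 and (i) of \ref{main}. Additivity follows from the uniqueness in \ref{formula}. So does (i), since $n$, $e$ and $h$ do not change when $v$ is extended without renormalization. By \ref{two}, $\delta(x\,d\Rsw(\chi))=0$ over $K_\mu$ for $h<\mu<m+1$, so $d\Rsw(\chi)=0$ by 1 of \ref{gauss}.

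Let $i=\Sw(\chi)$. If $i\leq m$, the left side of (\ref{eqmain}) vanishes, so $\Rsw(\chi)=0$. Suppose $i>m$. By uniqueness, $\Rsw(\chi)$ is the image of the form given by \ref{formula} with $i$ in place of $n$. So it has valuation $\geq-i$. For $z\in L_{\geq i}$ we have $\{\chi,E(z)\}=\{\chi,1+z\}$. Comparing (\ref{eqmain}) with 2 of \ref{Kato}, we get $\Rsw(\chi)_{-i}=\rsw_i(\chi)\neq0$. \qed
\end{sbpara}

\subsection{Higher local fields}

\begin{sbpara}\label{res}
Let $F$ be an $r$-dimensional local field, so that $[F:F^p]=p^r$. We recall two definitions.

The isomorphism $\inv_K:H^{r+2}(K)\to\Q_p/\Z_p$ is defined inductively by $\inv_K\{\lambda(b),\pi\}=\inv_F(b)$, starting from evaluation at the Frobenius for a finite field. The reciprocity map is defined by $\chi(y)=\inv_K\{\chi,y\}$ for $y\in K^M_{r+1}(K)$. See \cite{K1}.

Choose a coefficient field $F\subset O_K/p$. By \ref{free}, each $\gamma\in P^{r+1}_K$ is uniquely a finite sum
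\[
\gamma=\sum_{0\leq i<e}\pi^{-i}\gamma^{(i)}\wedge\dlog\pi,\qquad\gamma^{(i)}\in\Omega^r_F.
\]
Put $\Res_K(\gamma)=\Res_F(\gamma^{(0)})\in\F_p$. Here $\Res_F$ is the trace if $r=0$, and is defined by the same rule, through $\Omega^r_F\to P^r_F$, if $r>0$.
\end{sbpara}

\begin{sblem}\label{inv}
$\inv_K\circ\,\delta=\Res_K$ on $P^{r+1}_K$. In particular, $\Res_K$ does not depend on the choices made.
\end{sblem}

\begin{proof}
We show by induction on $i$ that $\delta$ kills the terms with $i>0$. Let $b_1,\dots,b_r$ be a $p$-basis of $F$. Such a term is a sum of forms
\[
w\dlog b_1\wedge\dots\wedge\dlog b_r\wedge\dlog\pi,\qquad w=\pi^{-i}c^pb_1^{k_1}\cdots b_r^{k_r},
\]
with $c\in F$ and $0\leq k_l<p$. If one of $i,k_1,\dots,k_r$ is prime to $p$, this form is exact. Otherwise $\theta(w)=\theta(\pi^{-i/p}c)$, and the induction hypothesis applies.

Hence $\delta(\gamma)=\{\lambda(\delta_F\gamma^{(0)}),\pi\}$, where $\delta_F$ is the usual Artin--Schreier symbol of $F$. By induction on the dimension, we are reduced to the fact that, over a finite field, the Frobenius translates a root of $t^p-t=c$ by the trace of $c$.
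\end{proof}

\begin{sbpara}
We prove (ii) of \ref{main}. Take $L=K$ in (\ref{eqmain}), multiply by $\{y_1,\dots,y_r\}$, and apply \ref{inv}. \qed
\end{sbpara}

\begin{sbrem}
Since $\Res_F$ is invariant under the Cartier operator, $\Res_K$ is the map $\Res_F\circ R_b$ of \cite{KLS}. So (ii) is the condition (ii) of \cite[3.1.2]{KLS}, written on additive generators. We put $\Rsw(\chi)$ first in the wedge product, as the construction in \cite[\S3.3]{KLS} does. The order displayed in \cite[3.1.2]{KLS} differs from it by the sign $(-1)^r$.
\end{sbrem}

\begin{sbpara}
We prove 3 of \ref{main}, by reduction to higher local fields as in \cite[\S3.5]{KLS}. Let $\gamma\in W^1_K$ be the difference of the values at $\chi$ of two families satisfying (i) and (ii).

Suppose first that $F$ is an $r$-dimensional local field. By (ii), $\Res_K(\gamma\wedge\alpha)=0$ for all $\alpha\in\fm_K^{m+1}\otimes\Omega^r_{O_K}(\log)$. The wedge product $\Omega^1_{\gr K}\times\Omega^r_{\gr K}\to\Omega^{r+1}_{\gr K}$ is perfect and $\Res_F\neq0$. If $\gamma$ were non-zero, some $\alpha$ of valuation $-v(\gamma)$ would therefore give a non-zero residue. So $\gamma=0$.

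Suppose next that $F$ is finitely generated, hence finite separable over some $\F_p(T_1,\dots,T_r)$. It embeds in a finite separable extension $F'$ of $\F_p((T_1))\cdots((T_r))$, and the $T_i$ form a $p$-basis of both $F$ and $F'$. Take an extension $K'/K$ with prime element $\pi$ and residue field $F'$ \cite[$0_{\rm III}$, 10.3.1]{EGA}. By \ref{free}, $W^1_K\to W^1_{K'}$ is injective. So $\gamma=0$ by (i).

In general, $K$ has a dense subfield $J$ whose finitely generated subfields have finitely generated residue fields. In characteristic $p$, take $J=F(\pi)$. In characteristic $0$, take a transcendence basis $(T_l)$ of $F$, and give $\Q(T_l)_l$ the $p$-adic Gauss valuation. Adjoining roots of monic lifts of minimal polynomials, and using Zorn's lemma, we obtain an algebraic extension $J_0$ with prime element $p$ and residue field $F$. By Cohen's theorem, $K$ is a finite extension of the completion of $J_0$. By Krasner's lemma, it is the completion of a finite extension $J$ of $J_0$.

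Let $K_l$ run through the closures of the finitely generated subfields of $J$ containing a fixed prime element. Their union is henselian and dense in $K$. So $H^1(K)=\varinjlim H^1(K_l)$ and $\Omega^1_{\gr K}=\varinjlim\Omega^1_{\gr K_l}$. Choose $l$ and $\chi_l\in H^1(K_l)$ inducing $\chi$, with $j=\Sw(\chi_l)$ minimal. If $j>n$, then $\rsw_j(\chi_l)$ vanishes over $K$, hence over some $K_{l'}$, contrary to minimality. So $\chi_l\in F_nH^1(K_l)$, and (i) reduces us to the preceding case. \qed
\end{sbpara}

\section{Globalization}

\subsection{The statement and preparations}

\begin{sbpara}
Let $X$ be regular and of finite type over $\Z$, let $D=\sum D_i$ be a simple normal crossing divisor, and let $N=\sum n_iD_i$ be effective. Let $K_i$ be the complete local field at the generic point of $D_i$, with normalized valuation $v_i$. Put
\[
e_i=v_i(p),\quad h_i=\max(n_i-e_i,\,n_i/p),\quad m_i=[h_i],\quad M=\textstyle\sum m_iD_i.
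\]
Regard $Z=N-M$ as a closed subscheme. It contains $D_i$ exactly when $e_i>0$ and $n_i>0$.
\end{sbpara}

\begin{sbthm}\label{glue}
Let $\chi\in H^1(X\smallsetminus D,\Q_p/\Z_p)$ satisfy $\Sw(\chi_{K_i})\leq n_i$ whenever $e_i>0$. Then $\cO(N)/\cO(M)\otimes\Omega^1_X(\log D)$ has a unique global section whose germ at the generic point of each $D_i\subset Z$ is $\omega_i=\Rsw(\chi_{K_i})$.
\end{sbthm}

Applied to the schemes \'etale over $X$, this gives the homomorphism of sheaves in \cite[4.2.2]{KLS}.

\begin{sblem}\label{bundle}
$V=\cO_Z\otimes\Omega^1_X(\log D)$ is locally free on $Z$.
\end{sblem}

\begin{proof}
Take a closed point of $Z$ at which $X$ has dimension $d$. Its residue field is finite, so a regular system of parameters adapted to $D$ gives a surjection $\cO_Z^d\to V$ near it. By \ref{free}, this is bijective at the generic points of $Z$. It is injective because $Z$ has no embedded points.
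\end{proof}

\begin{sblem}\label{torsor}
Let $B$ be a complete regular local ring of residue characteristic $p$, let $0\neq s\in B$, and let $w\in B[1/s]$ satisfy $pw\in\fm_B$. Then $t^p-t=w$ defines a class $\theta(w)\in H^1(B[1/s],\F_p)$. At each height one prime containing $p$ and $pw$, it induces the character of \ref{theta}.
\end{sblem}

\begin{proof}
Let $B'$ be the integral closure of $B$ in a splitting field; it is a complete local ring. Let $\mathfrak a$ be the radical of $(p,pw)B'$. For a root $t$ and any valuation $v$ non-negative on $B'$, we have $v(t)\geq\min(0,v(w)/p)$. Hence $v(pt^k)\geq\min(v(p),v(pw))$ for $0\leq k\leq p$, and so $pt^k\in\mathfrak a$. As in \ref{theta}, Hensel's lemma shows that the roots are $t+c_i$ $(i\in\F_p)$, with $c_i\in B'$ and $c_i\equiv i\bmod\mathfrak a$. Their differences are units. So the character $g\mapsto(gt-t)\bmod\mathfrak a$ is unramified over $B[1/s]$, and it has the required property.
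\end{proof}

We also use purity in dimension two \cite[\S7]{AG}: if $B$ is a regular local ring of dimension $2$, a Brauer class of its fraction field which is unramified at all height one primes comes from $\Br(B)$. Here unramified means that the class comes from the valuation ring; this may be tested after completion.

\subsection{Gluing}

\begin{sbpara}\label{induct}
We prove \ref{glue}. Uniqueness follows from \ref{bundle}. So we may assume that $X$ is affine and $D_i=\operatorname{div}(t_i)$. Suppose we have a divisor $Q=\sum l_iD_i$ with $M\leq Q\leq N$, and a section $\omega$ of $\cO(N)\otimes\Omega^1_X(\log D)$, such that
\[
v_i(\omega_i-\omega)\geq-l_i\quad\text{for all }D_i\subset Z.
\]
We start with $Q=N$ and $\omega=0$, and we have finished when $Q=M$.

Suppose, say, $l_1>m_1$. Write $t^Q=\prod t_i^{l_i}$, and let $\eta$ be the class of $t^Q(\omega_1-\omega)$ modulo $t_1$. It is a rational section of the vector bundle $V|_{D_1}$. If it is regular, lift it to a section $\tilde\eta$ of $\Omega^1_X(\log D)$, and replace $(Q,\omega)$ by $(Q-D_1,\omega+t^{-Q}\tilde\eta)$. As $D_1$ is normal, it remains to prove the following lemma.
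\end{sbpara}

\begin{sblem}
$\eta$ is regular at every point $\xi$ of codimension one in $D_1$.
\end{sblem}

\begin{proof}
Let $A=\cO_{X,\xi}$. We may assume that $I=\{i\mid\xi\in D_i\}$ is $\{1\}$ or $\{1,2\}$. We remove the log poles by a substitution like that of \cite[\S3]{KS}. Let $B$ be the completed local ring of
\[
A[x,\,s_i,u_i^{\pm1}\ (i\in I)]/(t_i-u_is_i^{2p})_{i\in I}
\]
at the prime generated by $\fm_A$ and the $s_i$. If $I=\{1,2\}$, put $\varepsilon=s_2^{2p-1}$. If $I=\{1\}$, put $\varepsilon=1$ and choose $s_2\in A$ with $\fm_A=(t_1,s_2)$. In both cases $B$ is regular with parameters $s_1,s_2$. For $i\in I$, let $L_i\supset K_i$ be its complete local field at $(s_i)$. Put $\bar B=B/s_1B$, and let $F'$ be its fraction field, which is the residue field of $L_1$.

At $\xi$, the module $V|_{D_1}$ is generated by the $\dlog t_i$ $(i\in I)$, by $ds_2$ if $I=\{1\}$, and by the differentials of a lifted $p$-basis of $\kappa(\xi)$. Since $\dlog t_i\equiv\dlog u_i\bmod p$, these pull back to part of a basis of $\Omega^1_{\bar B}$. Let $\eta'\in\Omega^1_{F'}$ be the pullback of $\eta$. It suffices to show that $\varepsilon\eta'\in\Omega^1_{\bar B}$. Indeed, if $I=\{1,2\}$, a pole of $\eta$ would give a pole of $\eta'$ of order at least $2p$.

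Put $z=x\varepsilon t^Q$. Since $h_i\leq m_i+1-1/p$, we have $v_i(z)>h_i$ for $i\in I$. Write $z\omega=\sum_kz_k\dlog y_k$, where $z_k\in zt^{-N}A$ and each $y_k$ is a unit of $A$ or one of the $t_i$. Then $v_i(z_k)>h_i-n_i\geq-e_i$ for $i\in I$. By \ref{torsor}, we have a class
\[
R=\{\chi,E(z)\}-\sum_k\{\theta(z_k),y_k\}\in\Br(B[1/s]),\qquad s=\prod_{i\in I}s_i.
\]

If $2\in I$, then $R$ vanishes over $L_2$. For if $D_2\subset Z$, (\ref{eqmain}) gives $R=\delta(z(\omega_2-\omega))$, which is zero since $v_2(z)>l_2$. If $D_2\not\subset Z$, then $v_2(z)>l_2=n_2$ and $v_2(z_k)>0$. So the $\theta(z_k)$ split by Hensel's lemma. Also $\{\chi,E(z)\}=0$, by 1 of \ref{Kato} if $e_2>0$, and because $E(z)$ is $p$-divisible if $e_2=0$.

Over $L_1$, (\ref{eqmain}) gives
\[
R=\delta(z(\omega_1-\omega))=\lambda(\delta_{F'}(x\varepsilon\eta')),
\]
which is unramified. By purity, $R$ comes from $\Br(B)$. Reducing modulo $s_1$, we see that $\delta_{F'}(x\varepsilon\eta')$ comes from $\Br(\bar B)$. In other words, it lies in the image of the map $\lambda$ of the complete field $F'$.

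Now $F'$ is the Gauss extension, with $v(x)=0$, of the field obtained by the same construction without $x$, and $\varepsilon\eta'$ is defined over that field. By 1 of \ref{gauss}, $\varepsilon\eta'$ has at most a logarithmic pole. Let $c$ be its residue, which does not involve $x$. By 3 of \ref{Kato}, the Artin--Schreier character of $cx$ over the residue field of $F'$ is trivial. This forces $c=0$. Hence $\varepsilon\eta'\in\Omega^1_{\bar B}$.
\end{proof}

\end{document}
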